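\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\B}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\Q}{Q}
\DeclareMathOperator{\C}{C}
\newcommand{\QE}{\Q_{\mathrm E}}
\newcommand{\Cmin}{\C_{\min}}
\newcommand{\MAJ}{\mathrm{MAJ}}
\newcommand{\tO}{\widetilde{O}}

\begin{document}
\title{Randomized query complexity can beat every certificate,\\ nearly quadratically}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Recent work has produced total Boolean functions on which \emph{some} input needs a certificate of length about $\R(f)^2$ and $\Q(f)^4$, where $\R$ and $\Q$ are the bounded-error randomized and quantum query complexities. We show that the same exponents can be reached on \emph{all} inputs at once, with certificates that contain almost the whole input. We construct a total function on $N$ bits whose certificates all have length $(1-o(1))N$, while $\R(f)=N^{1/2+o(1)}$ and $\Q(f)=N^{1/4+o(1)}$. Both exponents are optimal. The function also has an exact quantum algorithm with $N^{1/2+o(1)}$ queries. More generally, for every $m\le N/2$, the least randomized query complexity of a function whose certificates all omit fewer than $m$ bits is $N^{1+o(1)}/\sqrt m$.
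\end{abstract}

\section{Introduction}
\label{sec:intro}

We use the usual notation of query complexity, as surveyed in \cite{BdW02}. Thus $\R(f)$, $\Q(f)$, and $\QE(f)$ are the bounded-error randomized, bounded-error quantum, and exact quantum query complexities of $f$. All functions in this paper are total. A \emph{$b$-certificate} is a partial assignment that forces the value $b$, and its length is the number of bits it fixes. The certificate complexity $\C(f)$ is the length of a shortest certificate for the hardest input. The \emph{minimum certificate complexity} $\Cmin(f)$ is the same quantity for the easiest input, that is, the fewest bits one can fix to make $f$ constant.

Ben-David and Kothari \cite{BDK26} gave a function on $\tO(n^3)$ bits with $\C(f)=\Omega(n^2)$, $\R(f)=\tO(n)$, and $\Q(f)=\tO(\sqrt n)$. Ambainis, Iraids, and Kokainis \cite{AIK26} independently obtained the same exponents, with no logarithmic loss in the randomized case, and also achieved $\QE(f)=\tO(n)$. All of these functions have $1$-certificates of length $\tO(n)$, so they give no polynomial gap between $\Cmin$ and $\R$. We prove that all three exponents survive when $\C$ is replaced by $\Cmin$.

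\begin{theorem}\label{thm:main}
For all large $N$ there is a total function $f:\B^N\to\B$ with
\[
\Cmin(f)\ge(1-o(1))N,\qquad \R(f),\ \QE(f)\le N^{1/2+o(1)},\qquad \Q(f)\le N^{1/4+o(1)}.
\]
\end{theorem}

The exponents for $\R$ and $\Q$ cannot be improved, since $\C(f)=O(\R(f)^2)$ and $\C(f)=O(\Q(f)^4)$ \cite{Nis91,BBC01}. Unlike the earlier randomized algorithms, ours has to err on both sides: an algorithm with one-sided error reads a certificate on some run.

Theorem~\ref{thm:main} is one point on a tradeoff, which we determine over its whole range for randomized algorithms. Logarithms are to base $2$, and we write
\[
\Lambda(N)=2^{\sqrt{\log N\log\log N}}=N^{o(1)}.
\]

\begin{theorem}\label{thm:tradeoff}
Let $N\ge4$ and $1\le m\le N/2$ be integers.
\begin{enumerate}[nosep,label=(\alph*)]
\item There is a function $f:\B^N\to\B$ with $\Cmin(f)>N-m$ such that
\[
\R(f),\ \QE(f)\le \frac{N}{\sqrt m}\,\Lambda(N)^{O(1)},\qquad \Q(f)\le\frac{N}{m^{3/4}}\,\Lambda(N)^{O(1)}.
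\]
\item Every $f:\B^N\to\B$ with $\Cmin(f)>N-m$ has $\R(f)\ge N/(34\sqrt m)$.
\end{enumerate}
\end{theorem}

Taking $m=\lceil N/\Lambda(N)\rceil$ gives Theorem~\ref{thm:main}. We do not know whether the factor $\Lambda(N)^{O(1)}$ can be made polylogarithmic. It can if we only ask that all $0$-certificates be long, and this is the first step of the proof.

\begin{theorem}\label{thm:base}
For every $n\ge2$ there is a nonconstant function $h_n$ on $n^{O(1)}$ bits with $\R(h_n),\QE(h_n)=O(n\log^2n)$ and $\Q(h_n)=\tO(\sqrt n)$, such that every $0$-certificate has length at least $n^2$ and every $1$-certificate fixes at least $n$ bits to $1$.
\end{theorem}

Sections~\ref{sec:function} and~\ref{sec:quantum} prove Theorem~\ref{thm:base}. Section~\ref{sec:recursion} removes the short $1$-certificates by a recursion that uses $h_n$ at many scales. Section~\ref{sec:condense} shortens the input and proves Theorem~\ref{thm:tradeoff}.

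\section{Function and separation}
\label{sec:function}

We start from the sporting event of \cite{BDK26}. It has $2n$ countries, a race for each pair of countries, and a card for each athlete, on which running totals record the athlete's places. In that event the champion must finish ahead of all other athletes. This rule creates short $0$-certificates, because one name at the top of a race eliminates the whole opposing country.

We let the champion finish behind other athletes. For each such rival, the champion's card must contain an \emph{objection}, which points to a reason why the rival is not a champion. The reason may be that one of the rival's own objections is wrong. Objections must therefore be able to speak about objections without growing in size or in checking time. We achieve this by separating two kinds of requirement. A \emph{check} may inspect the form of an objection, but never its truth. A \emph{claim} asserts the value of a single cell or check.

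We also have each country vote on the bib number of its candidate. The algorithms use these votes to find the champion.

\paragraph{Formal definition.}
Let $\ell=\lceil\log(4n^2)\rceil$. An athlete is a pair $(c,b)$ with country $c\in[2n]$ and bib number $b\in\B^\ell$. A \emph{word} is a string of $w=\Theta(\log n)$ bits, which we also read as a nonnegative integer. Each athlete is named by a different word. The input consists of the following \emph{cells}.
\begin{itemize}[nosep]
\item \emph{Ballots.} For each country $c$ and each $j\in[\ell]$, a string $V^{c,j}$ of $4n$ one-bit cells.
\item \emph{Races.} For each pair of distinct countries $c,d$, a list $X^{\{c,d\}}$ of $n$ cells.
\item \emph{Cards.} For each athlete, cells $T^j_i$ for $j\in[\ell]$ and $i\in[4n]$, cells $S_d$ for $d\in[2n]$, and $n$ objections. Objection $k$ consists of a cell $D_k$ and three \emph{slots}. A slot is an ordered pair of cells.
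\end{itemize}
Race cells and card cells hold one word each. Ballot cells and race cells are called \emph{public}.

Each athlete will have $O(n\log n)$ checks, listed below. There are $O(n^4\log n)$ cells and checks in all, regardless of $w$. We take $w$ large enough to give each of them its own word as an \emph{address}. We identify a slot with the pair of addresses of its cells.

A \emph{claim} is a pair of words $(a,v)$, and we call $a$ its address. Each slot holds one claim. A triple of claims \emph{accuses} an athlete $B$ if it has one of the following forms:
\begin{enumerate}[nosep,label=(\roman*)]
\item three copies of $(a,0)$, where $a$ is the address of a check of $B$;
\item $(\alpha,a),(\beta,v),(a,u)$, where $(\alpha,\beta)$ is a slot of $B$ and $u\ne v$.
\end{enumerate}
Whether a triple accuses $B$ depends only on its six words, and not on the rest of the input.

The checks of an athlete $A=(c,b)$ are as follows. The cells $T,S,D$ are those on the card of $A$, and $T^j_0=S_0=0$.
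\begin{enumerate}[leftmargin=3em]
\item[(V)] One check for each $j\in[\ell]$ and $i\in[4n]$. It requires $T^j_i=T^j_{i-1}+V^{c,j}_i$. If $i=4n$, it also requires $T^j_i=n+2nb_j$.
\item[(P)] One check for each $d\in[2n]$. It requires $S_{d-1}\le S_d<n$. If $d=c$, it also requires $S_d=S_{d-1}$. If $d\ne c$, it also requires that entry $S_d-S_{d-1}+1$ of $X^{\{c,d\}}$ name $A$.
\item[(O)] One check for each $k\in[n]$. It passes if $k>S_{2n}$. Otherwise it requires that $d=D_k$ be a country other than $c$ with $S_{d-1}<k\le S_d$. If, moreover, entry $k-S_{d-1}$ of $X^{\{c,d\}}$ names an athlete $B$ of country $d$, it requires that the three claims of objection $k$ accuse $B$.
\end{enumerate}
A check of $A$ can be evaluated by reading $O(1)$ cells, each of them public or on the card of $A$.

For an input $x$ and a word $a$, define $x[a]$ as follows. If $a$ is the address of a cell, $x[a]$ is its content. If $a$ is the address of a check, $x[a]$ is $1$ when the check passes and $0$ when it fails. Otherwise $x[a]=0$. A claim $(a,v)$ is \emph{true} if $x[a]=v$. No check refers to the truth of a claim, so the definition is not circular, and any check or claim can be evaluated with $O(\log n)$ queries.

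An athlete is a \emph{champion} if all its checks pass and all $3n$ claims on its card are true. We set $h_n(x)=1$ exactly when there is a champion.

A true triple of form (i) says that a check of $B$ fails. A true triple of form (ii) says that a slot of $B$ holds a false claim. Hence, on every input,
\begin{equation}\label{eq:accuse}
\text{$B$ is not a champion}\iff\text{some triple of true claims accuses $B$.}
\end{equation}

\begin{lemma}\label{lem:duel}
Duels are cheap: given two athletes from different countries, a deterministic algorithm with $O(\log n)$ queries selects one of them, the \emph{loser}, who is not a champion. No input has two champions, and every $1$-certificate fixes at least $n$ bits to $1$.
\end{lemma}

\begin{proof}
Let $A$ and $B$ come from countries $c$ and $d$. Evaluate the check (P) of $A$ for $d$ and the check (P) of $B$ for $c$. If one of them fails, select its owner.

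Otherwise the two cards give distinct positions of $X^{\{c,d\}}$ that hold the two names. By symmetry, suppose that the position $q$ given by $B$ is the earlier one. Using the card of $A$, put $k=S_{d-1}+q$, so that $S_{d-1}<k\le S_d<n$. Read objection $k$ of $A$ and evaluate its three claims. If they are true and accuse $B$, select $B$, which is correct by \eqref{eq:accuse}.

If not, select $A$. To see that this is correct, suppose $A$ is a champion. Then $S$ is nondecreasing, so $k\le S_{2n}$, and $d$ is the only index with $S_{d-1}<k\le S_d$. Check (O) now forces objection $k$ to accuse $B$. Its claims are true, so we would have selected $B$.

It follows that two champions must share a country. But the checks (V) of a champion $(c,b)$ force $V^{c,j}$ to have weight $n$ if $b_j=0$ and $3n$ if $b_j=1$, so the ballots determine $b$. In particular, every $1$-input contains at least $n$ ones. Extending a $1$-certificate by zeros proves the last statement.
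\end{proof}

\begin{lemma}\label{lem:rand}
Sampling finds the champion: $\R(h_n)=O(n\log^2n)$.
\end{lemma}

\begin{proof}
We use the three stages of \cite{BDK26}. First, choose a list $I$ of $O(\log\ell)$ independent uniform positions in $[4n]$. The \emph{nominee} of country $c$ is the athlete $(c,b)$ for which $b_j$ is the majority of $V^{c,j}$ on $I$, with ties broken toward $0$. The ballots of a champion's country have density $1/4$ or $3/4$. By a Chernoff bound and a union bound over $j$, a champion is nominated with probability at least $0.9$. Finding all nominees costs $O(n\ell\log\ell)$ queries.

Second, hold $2n-1$ duels among the nominees, discarding the loser each time. A nominated champion is never discarded. Third, evaluate all $O(n\log n)$ checks and claims of the survivor, and accept if the survivor is a champion.
\end{proof}

\begin{lemma}\label{lem:zero}
All $0$-certificates are long: every partial assignment $\rho$ of fewer than $n^2$ bits extends to an input with a champion.
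\end{lemma}

\begin{proof}
Call a cell \emph{touched} if $\rho$ fixes one of its bits, and let $x$ be the extension of $\rho$ by zeros. We will change only untouched cells of $x$.

A public cell concerns at most two of the $2n$ countries. Hence some country $c$ has fewer than $n$ touched cells in its ballots and races together. For $d\ne c$, let $p_d$ be the first untouched position of $X^{\{c,d\}}$. Then $\sum_{d\ne c}(p_d-1)<n$. Call an athlete of a country $d\neq c$ a \emph{rival} if it is named in one of the first $p_d-1$ cells of $X^{\{c,d\}}$. There are fewer than $n$ rivals.

Say that an athlete \emph{owns} the addresses of its checks and of the cells on its card. Fewer than $n^2$ athletes have a touched card. The rivals' cards hold fewer than $3n^2$ claims, and the address of each claim has at most one owner. Since $2^\ell\ge4n^2$, there is an athlete $A=(c,b)$ who has an untouched card and does not own the address of any claim on a rival's card.

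Write the name of $A$ in position $p_d$ of $X^{\{c,d\}}$ for every $d\ne c$. Set the untouched bits of each $V^{c,j}$ so that its weight is $n+2nb_j$. This is possible because fewer than $n$ of its $4n$ bits are touched. Call the resulting input $x'$. No card has changed.

If some rival is a champion on $x'$, we are done. Otherwise, use \eqref{eq:accuse} to choose for each rival $B$ an accusing triple of claims that are true on $x'$. The address of each of these claims is either owned by $B$ or is the address of a claim on the card of $B$. In neither case is it owned by $A$. Since only the checks of $A$ read the card of $A$, the chosen claims stay true however we fill in that card.

Fill it in as follows. Let the $T^j_i$ be the correct running totals, and let $S_d=\sum_{e\le d,\,e\ne c}(p_e-1)$. For $k\le S_{2n}$, let $D_k$ be the country $d$ with $S_{d-1}<k\le S_d$. Whenever (O) asks for an accusation, it is against a rival, and we enter the chosen triple. In all remaining slots, enter a true claim about a ballot cell. Now $A$ is a champion.
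\end{proof}

In particular $h_n$ has a $1$-input. It vanishes on the all-zero input, so it is nonconstant.

\section{Quantum algorithms}
\label{sec:quantum}

\begin{lemma}\label{lem:quantum}
Quantum search saves another square root: $\Q(h_n)=\tO(\sqrt n)$.
\end{lemma}

\begin{proof}
We follow the quantum algorithm of \cite{BDK26}. A \emph{king} of a tournament is a vertex from which every vertex can be reached by a directed path of length at most $2$. Mande, Paraashar, and Saurabh \cite{MPS23} show that a king of a $k$-vertex tournament can be found with bounded error using $\tO(\sqrt k)$ quantum queries to the edge directions.

Choose the list $I$ of Lemma~\ref{lem:rand} classically. This determines the nominees, although we do not read them yet. Define a tournament on the countries: for $c<d$, run the duel between their nominees and direct the edge toward the loser. The direction of an edge can be computed deterministically with $O(\log^2n)$ queries. If a champion is nominated, its country has no incoming edge and is therefore the only king. In that case a constant number of runs of the algorithm of \cite{MPS23} identify it with probability at least $0.9$.

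Read the nominee of the country found. Use Grover search, with error at most $0.1$, to look for a failing check or a false claim of this nominee, and accept if none is found. There are $O(n\log n)$ items, each costing $O(\log n)$ queries. The total cost is $\tO(\sqrt n)$ and the total error is at most $0.3$.
\end{proof}

\begin{lemma}\label{lem:exact}
A quantum algorithm can nominate without error: $\QE(h_n)=O(n\log^2n)$.
\end{lemma}

\begin{proof}
Suppose a string has density $\sin^2\theta$. One Grover iteration on the uniform superposition, followed by a measurement, gives the position of a $1$ with probability $\sin^23\theta$ \cite{BBHT98}. This probability is $1$ for density $1/4$ and $0$ for density $3/4$. Querying the measured position therefore distinguishes these two densities with certainty.

Apply this two-query test to every $V^{c,j}$ to obtain a nominee for each country. A champion is nominated with certainty. The other two stages of Lemma~\ref{lem:rand} are deterministic, and they are correct whoever the other nominees are.
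\end{proof}

This completes the proof of Theorem~\ref{thm:base}.

\section{Making every certificate long}
\label{sec:recursion}

Suppose $F$ has randomized cost about $n$ and $\Cmin(F)\ge n^2/r$, so that it misses the quadratic bound by a factor $r$. Composing $F$ with itself would square this factor. We instead give two steps that multiply $n$ by $r$ and leave the factor unchanged, up to logarithms. Repeating them makes $r$ negligible compared with $n$.

The first step uses copies of $F$ to address an array, as in the cheat sheets of \cite{ABK16}. Here each entry of the array is an input to $h_n$.

\begin{lemma}\label{lem:address}
Addressing lengthens the $1$-certificates. Let $\Cmin(F)\ge K\ge2$, $a=\lceil\log K\rceil$, and $n\ge2$. For inputs $z^1,\dots,z^a$ to $F$ and inputs $y^u$ to $h_n$, one for each $u\in\B^a$, define
\[
G(z,y)=1-h_n(y^u),\qquad\text{where } u=(F(z^1),\dots,F(z^a)).
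\]
Then $\Cmin(G)\ge K$, and every $1$-certificate of $G$ has length at least $n^2$.
\end{lemma}

\begin{proof}
A partial assignment of fewer than $K\le2^a$ bits leaves some $y^u$ untouched. It forces none of the values $F(z^j)$, so we can extend it to make the address equal to $u$. We can then choose $y^u$ to give $G$ either value.

Now take a $1$-certificate of $G$. Complete its $z$ part arbitrarily, and let $u$ be the resulting address. The bits it fixes in $y^u$ must form a $0$-certificate of $h_n$, so there are at least $n^2$ of them.
\end{proof}

The second step exploits the fact that the short certificates of $h_r$ contain many ones, which are now expensive.

\begin{lemma}\label{lem:compose}
Composition balances the two values. Let $r\ge2$. If $\Cmin(G)\ge K$ and every $1$-certificate of $G$ has length at least $rK$, then $\Cmin(h_r\circ G)\ge r^2K$.
\end{lemma}

\begin{proof}
Let $\rho$ be a certificate of $h_r\circ G$. Let $\sigma$ be the partial assignment to the variables of $h_r$ that records the values of those copies of $G$ that $\rho$ forces. The copies have disjoint inputs, so every extension of $\sigma$ arises from an extension of $\rho$. Thus $\sigma$ is a certificate of $h_r$.

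If $\sigma$ is a $0$-certificate, then $\rho$ forces at least $r^2$ copies and spends at least $K$ bits on each. If $\sigma$ is a $1$-certificate, then $\rho$ forces at least $r$ copies to $1$ and spends at least $rK$ bits on each.
\end{proof}

\begin{lemma}\label{lem:recursion}
The separation holds at every input: for each integer $K\ge4$ there is a function $F$ on $K^{O(1)}$ bits with
\[
\Cmin(F)\ge K,\qquad \R(F),\ \QE(F)\le K^{1/2}\Lambda(K)^{O(1)},\qquad \Q(F)\le K^{1/4}\Lambda(K)^{O(1)}.
\]
\end{lemma}

\begin{proof}
Put $k=\lceil\sqrt{\log K/\log\log K}\,\rceil$ and $r=\lceil K^{1/(2k-1)}\rceil\ge2$. Then
\begin{equation}\label{eq:params}
r^k\le2^kK^{1/2+1/(4k-2)}\le K^{1/2}\Lambda(K)^{O(1)}
\qquad\text{and}\qquad
(\log K)^k\le\Lambda(K)^2.
\end{equation}

We construct $F_1,\dots,F_k$ with $\Cmin(F_i)\ge r^{2i-1}$, starting from $F_1=h_r$. Given $F_i$, apply Lemma~\ref{lem:address} with $r^{2i-1}$ in place of $K$ and with $n=r^i$. The resulting function $G_i$ has $\Cmin(G_i)\ge r^{2i-1}$, and its $1$-certificates have length at least $r^{2i}$. Set $F_{i+1}=h_r\circ G_i$. Lemma~\ref{lem:compose} gives $\Cmin(F_{i+1})\ge r^{2i+1}$. Hence $F=F_k$ has $\Cmin(F)\ge r^{2k-1}\ge K$.

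Let $(\mu,\gamma)$ be one of $(\R,1)$, $(\QE,1)$, and $(\Q,1/2)$, so that $\mu(h_n)=\tO(n^\gamma)$. To compute $G_i$, evaluate $O(\log K)$ copies of $F_i$ and then one copy of $h_{r^i}$. To compute $F_{i+1}$, run the algorithm for $h_r$ and answer its queries with the algorithm for $G_i$. In the bounded-error models, we amplify each subroutine at the cost of a factor $O(\log K)$. In the quantum models, we answer a query by running the subroutine, copying its output, and running it backwards. This keeps exact algorithms exact. So for some $P=(\log K)^{O(1)}$ independent of $i$,
\[
\mu(F_1)\le Pr^\gamma,\qquad \mu(F_{i+1})\le Pr^\gamma\bigl(\mu(F_i)+r^{\gamma i}\bigr).
\]
By induction $\mu(F_i)\le(2P)^ir^{\gamma i}$, and \eqref{eq:params} gives the stated bounds.

Finally, the input lengths satisfy $M_1\le r^{O(1)}$ and $M_{i+1}\le r^{O(1)}\bigl(M_i\log K+K^{O(1)}\bigr)$. By \eqref{eq:params}, $M_k=K^{O(1)}$.
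\end{proof}

\section{Shortening the input}
\label{sec:condense}

Lemma~\ref{lem:recursion} has the right exponents, but its bound covers only a small fraction of the input. We correct this with three substitutions. The first reuses variables along an expander, a technique from proof complexity \cite{Raz16,BN16}.

\begin{lemma}\label{lem:expander}
Few variables suffice. Let $F:\B^M\to\B$ have $\Cmin(F)\ge K\ge1$ and $\C(F)\le L$. We can replace each variable of $F$ by a parity of $O(\log M)$ new variables so that the resulting function $F'$ has $O(L\log M)$ variables and $\Cmin(F')\ge K$.
\end{lemma}

\begin{proof}
Put $\Delta=\lceil\log M\rceil+4$ and take $2^9L\Delta$ new variables. For each $u\in[M]$, draw $\Delta$ of them independently and uniformly, and let $\Gamma(u)$ be the set drawn. Write $\Gamma(U)=\bigcup_{u\in U}\Gamma(u)$.

Among the $\Delta s$ draws for a set $U$ of size $s\le2L$, each repeats an earlier one with conditional probability at most $2^{-8}$. So more than a quarter are repeats with probability at most $2^{\Delta s}2^{-2\Delta s}$. Since $\sum_{s\ge1}M^s2^{-\Delta s}<1$, we can fix the draws so that
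\begin{equation}\label{eq:expand}
|\Gamma(U)|\ge\tfrac34\Delta|U|\qquad\text{whenever }|U|\le2L.
\end{equation}
Define $F'(x)=F(y)$, where $y_u=\bigoplus_{i\in\Gamma(u)}x_i$.

Let $\rho$ fix a set $Z$ of fewer than $K$ variables. Call $U\subseteq[M]$ \emph{crowded} if $|U|\le2L$ and $|\Gamma(U)\setminus Z|\le\Delta|U|/2$. The empty set is crowded; let $U_0$ be a largest crowded set. By \eqref{eq:expand}, $\Delta|U_0|/4\le|Z|$, so $|U_0|<K\le L$. Put $Z'=Z\cup\Gamma(U_0)$.

If $U$ is disjoint from $U_0$ and $1\le|U|\le L$, then $U\cup U_0$ has size at most $2L$ and is not crowded. Therefore
\[
|\Gamma(U)\setminus Z'|=|\Gamma(U\cup U_0)\setminus Z|-|\Gamma(U_0)\setminus Z|>\Delta|U|/2.
\]
The sets $\Gamma(u)$ with $u\in U$ have total size at most $\Delta|U|$, so some variable outside $Z'$ lies in exactly one of them. As this holds for every such $U$, any $L$ or fewer of the parities $y_u$ with $u\notin U_0$ are linearly independent on the variables outside $Z'$.

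Extend $\rho$ arbitrarily to $Z'$. This determines $y_u$ for all $u\in U_0$. Since $|U_0|<K$, for either $b\in\B$ there is a $y^*\in F^{-1}(b)$ that agrees with these values. Take a certificate for $y^*$ of length at most $L$. By linear independence, we can set the variables outside $Z'$ so that $y$ satisfies it. Thus $\rho$ extends to both values of $F'$.
\end{proof}

The next lemma follows from the composition argument of \cite{OSTWZ14}. We include a short proof in the style of \cite{CMSS23}.

\begin{lemma}\label{lem:affine}
Majority protects against linear equations: if $\Cmin(F')\ge K$, then $F'\circ\MAJ_3$ is nonconstant on every affine subspace over $\F_2$ of codimension less than $K$.
\end{lemma}

\begin{proof}
Let $H$ be the nonempty solution set of $t$ linear equations in variables grouped into triples. It suffices to show that the image of $H$ under taking the majority of each triple contains a subcube of codimension at most $t$. We use induction on the number of triples, the case of no triples being trivial.

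If no variable of the first triple $(x_1,x_2,x_3)$ occurs in the equations, then its majority is free and we apply induction to the other triples. Otherwise, say that $x_1$ occurs. We find a bit $b$ and a consistent system of $t-1$ equations in the other triples, such that each solution extends to a point of $H$ whose first triple has majority $b$. Induction then finishes the proof.

If $H$ contains a point with $x_2=x_3=0$, substitute these values and use one equation to eliminate $x_1$. Here $b=0$. If $H$ contains no such point, then some nonempty sum of the equations involves no variables other than $x_2$ and $x_3$. Substitute for the first triple its value at any point of $H$, and let $b$ be its majority. That sum becomes $0=0$, so one equation can be dropped.
\end{proof}

\begin{lemma}\label{lem:rank}
Sparse matrices can have high rank everywhere. Let $N\ge4$, $16\ln N\le K\le M$, and $2M\le m\le N$. There is a matrix $A\in\F_2^{M\times N}$ with at most $16(N/K)\ln N$ ones in each row, such that any $m$ columns have rank greater than $M-K$.
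\end{lemma}

\begin{proof}
Let the entries be independently $1$ with probability $p=8(\ln N)/K\le1/2$. By a Chernoff bound, the probability that some row has more than $2pN$ ones is at most $Me^{-pN/3}\le N^{-5/3}<1/2$.

We use an observation of Odlyzko \cite{Odl88}. In a subspace of codimension at least $K$, some $K$ coordinates are determined by the others. A random column therefore lies in it with probability at most $(1-p)^K\le N^{-8}$. If $m$ given columns have rank at most $M-K$, then at least $m/2$ of them lie in the span of their predecessors, and each of these spans has codimension at least $K$. Exposing the columns in order, we see that this has probability at most $2^mN^{-4m}$. A union bound over the at most $N^m$ sets of columns gives $(2N^{-3})^m<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}(a)]
Write $\Lambda=\Lambda(N)$, and note that $\log N\le\Lambda$. For $4\le K\le N$, the function $F$ of Lemma~\ref{lem:recursion} has $\C(F)=O(\R(F)^2)\le K\Lambda^{O(1)}$. Lemmas~\ref{lem:expander} and~\ref{lem:affine} turn it into a function $F''$ that is nonconstant on every affine subspace of codimension less than $K$. Its number of variables $M$ satisfies $K\le M\le K\Lambda^c$ for an absolute constant $c$.

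Choose $K=\lfloor m/(2\Lambda^c)\rfloor$. If $K<16\ln N$, then $m\le\Lambda^{O(1)}$, and the parity of $N$ bits satisfies the theorem. Otherwise $2M\le m$. Take the matrix $A$ of Lemma~\ref{lem:rank} and set $f(x)=F''(Ax)$. The image under $A$ of a subcube of dimension $m$ is an affine subspace of codimension less than $K$. So $f$ is nonconstant on every such subcube, which means that $\Cmin(f)>N-m$.

Under the three substitutions, each variable of $F$ becomes a function of $O((N/K)\log^2N)$ bits of $x$. The cost of each algorithm for $F$ grows by at most this factor. Since $K\ge m/(4\Lambda^c)$, the bounds follow from Lemma~\ref{lem:recursion}.
\end{proof}

For the lower bound, we run Nisan's argument for $\C(f)=O(\R(f)^2)$ \cite{Nis91} inside a random subcube.

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}(b)]
Fix an algorithm with $T=\R(f)\ge1$ queries and error at most $1/3$. Let $q_x(i)$ be the probability that it queries bit $i$ on input $x$, so that $\sum_iq_x(i)\le T$. Let $x^B$ denote $x$ with the bits in $B$ flipped, and call the block $B$ sensitive at $x$ if $f(x^B)\ne f(x)$. The algorithm must query a sensitive block with probability at least $1/3$, so $\sum_{i\in B}q_x(i)\ge1/3$. In particular, every input has at most $3T$ sensitive bits.

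If $B$ is a minimal sensitive block at $x$, then every bit of $B$ is sensitive at $x^B$. The map $(x,B)\mapsto(x^B,B)$ is injective. Hence a uniformly random $x$ has, in expectation, at most $\binom{3T}{k}\le(3eT/k)^k$ minimal sensitive blocks of size $k$.

Independently of $x$, choose a uniformly random set $S\subseteq[N]$ of size $2m$. Put $\varepsilon=2m/N$ and $\kappa=48\varepsilon T$. A given set of size $k$ lies in $S$ with probability at most $\varepsilon^k$. So the expected number of minimal sensitive blocks inside $S$ of size greater than $\kappa$ is at most
\[
\sum_{k>\kappa}\Bigl(\frac{3e\varepsilon T}{k}\Bigr)^k\le\sum_{k\ge1}\Bigl(\frac e{16}\Bigr)^k<\frac14.
\]
By Markov's inequality, $\sum_{i\in S}q_x(i)>2\varepsilon T$ with probability at most $1/2$. We can therefore fix $x$ and $S$ such that there is no such block and $\sum_{i\in S}q_x(i)\le2\varepsilon T$.

Let $H=\{i\in S:q_x(i)\ge1/(3\kappa)\}$, so that $|H|\le6\kappa\varepsilon T=288\varepsilon^2T^2$. Every sensitive block inside $S$ contains a minimal one, which has size at most $\kappa$ and thus meets $H$. It follows that $f$ is constant on the subcube through $x$ with free coordinates $S\setminus H$. By hypothesis $|S\setminus H|<m$, and so
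\[
m<|H|\le1152\,m^2T^2/N^2.
\]
This gives $T>N/(34\sqrt m)$.
\end{proof}

\subsection*{Related work}

The races, the cards with running totals, and the three-stage algorithms in Sections~\ref{sec:function} and~\ref{sec:quantum} are due to \cite{BDK26}. That paper and \cite{AIK26} follow the work on unambiguous DNFs of Balodis et al.~\cite{BBGJK23} and Pabbaraju~\cite{Pab26}. The use of pointers stored in the input goes back to \cite{GPW15,ABB17}. The main new ingredients here are the objections and the recursion of Section~\ref{sec:recursion}.

O'Donnell et al.~\cite{OSTWZ14} study $\Cmin$ and its affine analogue, the parity kill number, which is the least codimension of an affine subspace on which a function is constant. They give functions with $s$ nonzero Fourier coefficients and parity kill number $\Omega((\log s)^{\log_23})$. Our function $F''$ raises this exponent from $1.58\ldots$ to $2-o(1)$. Indeed, it has parity kill number at least $K$, it has $K^{1+o(1)}$ variables, and its degree is at most $2\QE(F'')\le K^{1/2+o(1)}$ \cite{BBC01}.

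Kothari \cite{Kot26} recently proved that $\R(f)=\Omega(N^{0.5148})$ if every decision tree for $f$ has a branch that reads all $N$ bits. By Theorem~\ref{thm:main}, no exponent above $1/2$ follows from the assumption that every branch of every decision tree reads $(1-o(1))N$ bits.

\begin{thebibliography}{OSTWZ14}
\small

\bibitem[ABB+17]{ABB17}
A.~Ambainis, K.~Balodis, A.~Belovs, T.~Lee, M.~Santha, and J.~Smotrovs. Separations in query complexity based on pointer functions. \emph{J. ACM}, 64(5), 2017.

\bibitem[ABK16]{ABK16}
S.~Aaronson, S.~Ben-David, and R.~Kothari. Separations in query complexity using cheat sheets. In \emph{STOC}, 2016.

\bibitem[AIK26]{AIK26}
A.~Ambainis, J.~Iraids, and M.~Kokainis. Near-optimal separations of certificate complexity from randomized and quantum query complexity. arXiv:2609.11664, 2026.

\bibitem[BBC+01]{BBC01}
R.~Beals, H.~Buhrman, R.~Cleve, M.~Mosca, and R.~de~Wolf. Quantum lower bounds by polynomials. \emph{J. ACM}, 48(4):778--797, 2001.

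\bibitem[BBG+23]{BBGJK23}
K.~Balodis, S.~Ben-David, M.~G\"o\"os, S.~Jain, and R.~Kothari. Unambiguous DNFs and Alon--Saks--Seymour. \emph{SIAM J. Comput.}, 2023.

\bibitem[BBHT98]{BBHT98}
M.~Boyer, G.~Brassard, P.~H{\o}yer, and A.~Tapp. Tight bounds on quantum searching. \emph{Fortschr. Phys.}, 46:493--505, 1998.

\bibitem[BDK26]{BDK26}
S.~Ben-David and R.~Kothari. Randomized query complexity can beat certificate complexity. arXiv:2609.15063, 2026.

\bibitem[BdW02]{BdW02}
H.~Buhrman and R.~de~Wolf. Complexity measures and decision tree complexity: a survey. \emph{Theoret. Comput. Sci.}, 288(1):21--43, 2002.

\bibitem[BN16]{BN16}
C.~Berkholz and J.~Nordstr\"om. Supercritical space-width trade-offs for resolution. arXiv:1612.07162, 2016.

\bibitem[CMSS23]{CMSS23}
A.~Chattopadhyay, N.~S. Mande, S.~Sanyal, and S.~Sherif. Lifting to parity decision trees via stifling. In \emph{ITCS}, 2023. arXiv:2211.17214.

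\bibitem[GPW15]{GPW15}
M.~G\"o\"os, T.~Pitassi, and T.~Watson. Deterministic communication vs.\ partition number. In \emph{FOCS}, 2015.

\bibitem[Kot26]{Kot26}
R.~Kothari. Deterministic vs.\ randomized query complexity. arXiv:2612.04325, 2026.

\bibitem[MPS23]{MPS23}
N.~S. Mande, M.~Paraashar, and N.~Saurabh. Randomized and quantum query complexities of finding a king in a tournament. arXiv:2308.02472, 2023.

\bibitem[Nis91]{Nis91}
N.~Nisan. CREW PRAMs and decision trees. \emph{SIAM J. Comput.}, 20(6):999--1007, 1991.

\bibitem[Odl88]{Odl88}
A.~M. Odlyzko. On subspaces spanned by random selections of $\pm1$ vectors. \emph{J. Combin. Theory Ser. A}, 47(1):124--133, 1988.

\bibitem[OST+14]{OSTWZ14}
R.~O'Donnell, X.~Sun, L.-Y. Tan, J.~Wright, and Y.~Zhao. A composition theorem for parity kill number. In \emph{CCC}, 2014. arXiv:1312.2143.

\bibitem[Pab26]{Pab26}
C.~Pabbaraju. Optimal unambiguous DNFs and Alon--Saks--Seymour. arXiv:2608.02533, 2026.

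\bibitem[Raz16]{Raz16}
A.~Razborov. A new kind of tradeoffs in propositional proof complexity. \emph{J. ACM}, 63(2), 2016.

\end{thebibliography}

\end{document}
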